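\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Spec}{\operatorname{Spec}}
\numberwithin{equation}{section}

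\begin{document}
\title[Intermediate structures on valued fields]{Intermediate structures on
pseudo-algebraically closed and algebraically bounded valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first order structures between a pseudo-algebraically closed field and its
expansion by all of its valuation rings are classified: each is obtained by naming
a unique set of valuation rings closed under joins. In particular, a set definable
in a pseudo-algebraically closed valued field is either definable in the field or
defines the valuation. The same classification holds over every algebraically
bounded field, for the valuation rings containing no infinite definable set.
Such valuations are also shown to satisfy a density theorem and a relative
quantifier elimination.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Pseudo-algebraically closed (PAC) fields entered model theory with the work of Ax
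\cite{Ax} on finite fields. They are the fields over which every geometrically
integral variety has a rational point, and they include the separably closed and
the pseudo-finite fields. Their theories are governed by their absolute Galois
groups (see \cite{FJ}), and can be as complicated as the theories of graphs.
Koll\'ar \cite{Kollar} proved that the rational points of a geometrically integral
variety over a PAC field are dense for every non-trivial valuation. From this, Hong
\cite{Hong} derived an Embedding Lemma for PAC valued fields and quantifier
elimination for valued Frobenius fields.

The question motivating \cite{Hong}, left open there, is how far the structure of a
PAC valued field lies from that of its underlying field. One way to measure the
distance is to list the structures in between. Haskell and Macpherson \cite{HM}
showed that there are none for algebraically closed valued fields, and none for real
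closed fields with a convex valuation. In the terminology of Hong's thesis
\cite{HongThesis}, these valued fields are \emph{immediate expansions} of their
fields. The thesis proves the same for certain valued o-minimal fields, certain
Henselian fields, and certain separably closed valued fields of finite degree of
imperfection. We know of no earlier result of this kind for PAC fields that are not
separably closed, or for several independent valuations.

In this article we answer the question for all PAC fields and all their valuations
at once. We prove that every structure between a PAC field $K$ and its expansion by
all valuation rings of $K$ has the same definable sets as $(K,\mathcal{A})$, for a
unique set $\mathcal{A}$ of valuation rings which contains $K$ and is closed under
joins. In particular, every non-trivially valued PAC field is an immediate
expansion of its field. Nothing is assumed about the characteristic, the degree of
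imperfection or the Galois group.

The result is not confined to PAC fields. Let $\K$ be any algebraically bounded
field, possibly with additional structure. Call a valuation ring \emph{invisible}
if it is trivial or contains no infinite set definable in $\K$. Our main result,
Theorem \ref{main}, gives the same classification for the invisible valuation rings
of $\K$. It applies to all valuations on $\mathbb{R}$, to all valuations on
$\mathbb{Q}_p$ other than the $p$-adic one, and to all valuations on a Henselian
field of characteristic $0$ which are independent of the Henselian one. Without
invisibility the conclusion can fail (Remark \ref{sharp}). We do not treat the
remaining valuations, so the theorem of \cite{HM} on convex valuations is not a
special case of ours.

The proof has three parts. In Section \ref{section-density} we show that
invisibility, a condition on subsets of the line, forces every definable set that
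is Zariski dense in a variety to be dense there for finitely many independent
valuations simultaneously. No local-global principle is needed. In Section
\ref{section-embedding} we deduce an Embedding Lemma and a relative quantifier
elimination. In Section \ref{section-main} we use Zariski's connectedness theorem
to show that each definable set has a least set of valuations from which it can be
defined. Automorphisms must preserve this least set, and so, by Svenonius's
theorem, the definable set defines each of its members.

The first two parts have predecessors. Simultaneous density of rational points was
proved by Johnson \cite{JohnsonForking} for algebraically closed, real closed and
$p$-adically closed fields, and by Montenegro and Rideau-Kikuchi \cite{MR} for
fields with a local-global principle, including PAC fields. The latter also
describe types in the bounded perfect case; see \cite{GL} for imaginaries. Our use
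of an auxiliary curve in a product of two curves follows \cite{Kollar} and
\cite{MR}. The treatment of dependent valuations through residue fields follows
\cite{JohnsonBurden}. The diagonal Galois action in Lemma \ref{PAC-subset} is the
device behind the Embedding Lemma of Jarden and Kiehne \cite{JK}.

\section{Preliminaries}

This section fixes the terminology and states the known results that we use.
Throughout, $\K=(K,+,\cdot,\ldots)$ is an infinite field, possibly with additional
structure. \emph{Definable} means definable with parameters. Varieties are affine
and integral. We write $K^\alg$ and $K^\sep$ for the algebraic and separable
closures of $K$, and $\Gal(K)$ for $\Gal(K^\sep/K)$.

\subsection{Valued fields}

The field $K$ counts as a valuation ring of itself, the {\bf trivial} one. Let $V$
be a valuation ring and $R$ a subring of $K$. Since the $V$-submodules of $K$ form
a chain, the set $VR=\{xy\mid x\in V,\ y\in R\}$ is a ring, hence a valuation ring.

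\begin{definition}
The {\bf join} of two valuation rings $V$ and $V'$ of $K$ is $VV'$. They are
{\bf independent} if $VV'=K$. A subset of $K$ is {\bf bounded} for $V$ if it is
contained in $bV$ for some $b\in K$.
\end{definition}

\begin{fact}[Chapters 2 and 3 of \cite{EP}]\label{valuations}
Let $V$ be a valuation ring of $K$.
\begin{enumerate}
\item The rings between $V$ and $K$ form a chain, and those other than $K$ all
induce the same topology. The valuation rings contained in $V$ are the preimages of
the valuation rings of its residue field.
\item $V$ extends to every field extension $F/K$. If $F/K$ is algebraic, two
comparable extensions are equal. If $F/K$ is normal, any two extensions are
conjugate over $K$.
\item If $V_1,\ldots,V_r$ are non-trivial and pairwise independent, and
$U_i\subseteq K$ is non-empty and $V_i$-open, then $\bigcap_iU_i\neq\emptyset$.
\end{enumerate}
\end{fact}

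The next statements are standard properties of algebraically closed valued fields.
The last one follows from quantifier elimination with sorts for the residue field
and the value group (Theorem 2.1.1 of \cite{HHM}).

\begin{fact}\label{ACVF}
Let $\Omega$ be an algebraically closed non-trivially valued field.
\begin{enumerate}
\item If $X$ is an $\Omega$-variety, every non-empty open subset of $X(\Omega)$ is
Zariski dense. Its image under a dominant morphism of varieties contains a
non-empty open set.
\item Let $k\subseteq\Omega$ be a subfield and $F/k$ a valued field extension, and
suppose that $\Omega$ is $(|F|+\aleph_0)^+$-saturated. Every embedding of the
residue field of $F$ into that of $\Omega$, over that of $k$, is induced by a
$k$-embedding of valued fields $F\to\Omega$.
\end{enumerate}
\end{fact}

\subsection{Varieties}

\begin{fact}[Bertini, Th\'eor\`eme 6.3 of \cite{Jouanolou}]\label{Bertini}
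Let $X$ be a geometrically integral variety and $(g_1,g_2):X\to\bA^2$ a smooth
morphism. For all $(\lambda,a)$ in a dense Zariski open subset of $\bA^2$, the
subscheme $X_{\lambda,a}$ of $X$ given by $g_1-\lambda g_2=a$ is geometrically
integral.
\end{fact}

\begin{fact}[Zariski's connectedness theorem, see Tag 0A0B of \cite{Stacks}]
\label{Zariski}
A connected scheme which is proper over a Henselian local ring has a connected
closed fibre. This applies over every valuation ring of an algebraically closed
field.
\end{fact}

\subsection{Pseudo-algebraically closed fields and algebraically bounded fields}

\begin{fact}[Theorem 2 of \cite{Kollar}]\label{Kollar}
If $K$ is PAC and $X$ is a geometrically integral $K$-variety, then $X(K)$ is dense
in $X(K^\alg)$ for every non-trivial valuation on $K^\alg$.
\end{fact}

We need the following special case of the Elementary Equivalence Theorem.

\begin{fact}[Theorem 20.3.3 of \cite{FJ}]\label{EET}
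Let $F$ be a PAC field which is separable over its subfields $L$ and $L'$. Let
$j:L^\sep\to L'^{\,\sep}$ be an isomorphism with $j(L)=L'$ which commutes with the
action of $\Gal(F)$. Then $j|_L$ is a partial elementary map of the field $F$.
\end{fact}

\begin{definition}[see \cite{vdD} and \cite{JY}]
$\K$ is {\bf algebraically bounded} if, for every subset $A$ of an elementary
extension of $\K$, the model theoretic algebraic closure $\acl(K\cup A)$ is
algebraic over the field $K(A)$. The {\bf dimension} of a definable set is that of
its Zariski closure.
\end{definition}

Real closed fields and Henselian valued fields of characteristic $0$ are
algebraically bounded \cite{vdD}, and so are perfect PAC fields \cite{CH}.
Imperfect fields never are.

\begin{fact}[\cite{vdD}, \cite{JY}]\label{dimension}
Suppose that $\K$ is algebraically bounded. Then so is every elementary extension
of $\K$. If $f:D\to E$ is a definable map, then each set
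$E_i=\{e\in E\mid \dim f^{-1}(e)=i\}$ is definable, and
$\dim f^{-1}(E_i)=\dim E_i+i$.
\end{fact}

\subsection{Expansions}

\begin{definition}
Two structures on the same set are identified if they have the same definable
sets, and structures are ordered by inclusion of their definable sets. A proper
expansion of $\K$ is {\bf immediate} if no structure lies strictly between $\K$ and
it. If $\mathcal{A}$ is a set of valuation rings of $K$, then $(\K,\mathcal{A})$ is
the expansion of $\K$ by one predicate for each member of $\mathcal{A}$.
\end{definition}

\begin{fact}[Svenonius, see Section 10.5 of \cite{Hodges}]\label{Svenonius}
Let $T$ be a complete theory in a language containing a language $\mathcal{L}$ and
a predicate $P$. Suppose that in every model of $T$, every automorphism of the
$\mathcal{L}$-reduct preserves $P$. Then $P$ is equivalent modulo $T$ to an
$\mathcal{L}$-formula.
\end{fact}

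\section{Some lemmas}

\begin{definition}
A {\bf tree} on a field $K$ is a finite set $\T$ of valuation rings of $K$ which
contains $K$ and is closed under joins. Its {\bf top members} are the maximal
elements of $\T\setminus\{K\}$; they are pairwise independent. The {\bf branch} of
a top member $V$ is $\T_V=\{V'\in\T\mid V'\subseteq V\}$. The branches partition
$\T\setminus\{K\}$.

A {\bf $\T$-valuation} on a field $F$ is a family $W=(W_V)_{V\in\T}$ of valuation
rings of $F$ such that $W_K=F$, and $W_V\subseteq W_{V'}$ whenever
$V\subseteq V'$. It need not preserve joins. If $F\supseteq K$ and $W_V\cap K=V$
for all $V$, we say that $W$ {\bf extends} $\T$.
\end{definition}

\begin{lemma}\label{extension}
Let $\T\subseteq\U$ be trees on $K$ and $F/K$ a field extension. Every
$\T$-valuation $W$ on $F$ extending $\T$ is part of a $\U$-valuation extending
$\U$. If $F/K$ is algebraic, every $\U$-valuation extending $\U$ preserves joins,
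so its members form a tree isomorphic to $\U$.
\end{lemma}

\begin{proof}
Suppose first that $V\in\U$ contains a member of $\T$. Then it contains a largest
one, $V^-$, and we put $W_V=W_{V^-}V$. If $xy\in K^\times$ with $x\in W_{V^-}$ and
$y\in V$, then $x\in V^-$. Hence $W_V\cap K=V$. This assignment preserves
inclusions and agrees with the given one on $\T$.

The remaining members of $\U$ form a downward closed set, which we treat in
decreasing order. Given such a $V$, let $V^+$ be the least member of $\U$ properly
containing it. Extend the image of $V$ in the residue field of $V^+$ to the residue
field of $W_{V^+}$, and let $W_V$ be the preimage of this extension.

Finally, $W_VW_{V'}\subseteq W_{VV'}$ and both rings extend $VV'$. They are equal
if $F/K$ is algebraic.
\end{proof}

\begin{lemma}\label{connected}
Let $V$ be a valuation ring of an algebraically closed field $k$, let $E/k$ be a
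field extension, and let $R$ be the set of extensions of $V$ to $E$. Suppose that
$\chi:R\to\{0,1\}$ satisfies the following conditions:
\begin{enumerate}
\item for each $W\in R$ there is a finite $c\subseteq E$ such that
$\chi(W')=\chi(W)$ whenever $W'\cap c=W\cap c$;
\item $\chi(W)=\chi(W')$ whenever $W\subseteq W'$.
\end{enumerate}
Then $\chi$ is constant.
\end{lemma}

\begin{proof}
The set $R$ is closed in the compact space $\{0,1\}^E$. So one finite set
$c=\{c_1,\ldots,c_n\}$ works in (1) for all $W$. Let $\cX$ be the closure, with its
reduced structure, of the image of the morphism $\Spec E\to(\mathbb{P}^1_V)^n$
given by $c$. It is integral and proper over $V$, and its local rings are subrings
of $E$. Each $W\in R$ has a centre on the closed fibre $\cX_0$, and $c_i\in W$
exactly when the $i$-th coordinate of the centre is not $\infty$. Thus $\chi(W)$
depends only on the centre.

Let $z\in\cX_0$ and choose a valuation ring $W$ of $E$ dominating
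$\mathcal{O}_{\cX,z}$. Then $W\cap k$ dominates $V$, so $W\in R$, and $z$ is the
centre of $W$. Therefore $\chi$ induces a function on $\cX_0$. Let $z'$ be a
specialization of $z$. Choose a valuation ring of the residue field of $W$
dominating the image of $\mathcal{O}_{\cX,z'}$. Its preimage is a member of $R$
contained in $W$, with centre $z'$. By (2), the induced function takes the same
value at $z$ and $z'$. It is thus constant on each of the finitely many irreducible
components of $\cX_0$. By Fact \ref{Zariski}, it is constant.
\end{proof}

\begin{lemma}\label{pole}
Let $C$ be a geometrically integral curve over a field $L$ and let $P\in C(L)$.
Fix a non-trivial valuation on $L^\alg$ and a neighbourhood $U$ of $P$ in
$C(L^\alg)$. There are a dense affine open $C_0\subseteq C$ and an \'etale
$L$-morphism $f:C_0\to\bA^1$ which is bounded on $C_0(L^\alg)\setminus U$.
\end{lemma}

\begin{proof}
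The complement of $P$ in a projective closure of $C$ is affine. As $L(C)/L$ is
separable, its coordinate ring contains a function $f$ with $df\neq0$. Let $C_0$ be
a dense affine open set on which $f$ is regular and \'etale.

Embed $C$ in affine space with $P$ at the origin, and let $y$ be a coordinate
function. Every pole of $f$ in $L^\alg(C)$ is centred at $P$, so it is a zero of
$y$. The characteristic polynomial of $y$ over $L^\alg(f)$ therefore gives an
identity
$$y^N+a_1(f)y^{N-1}+\cdots+a_N(f)=0$$
in which the rational functions $a_i$ vanish at $\infty$. Hence $y(x)$ tends to $0$
as $f(x)$ tends to $\infty$. This holds for each coordinate, so $x\in U$ whenever
$f(x)$ lies outside a suitable bounded set.
\end{proof}

\begin{lemma}\label{locus}
Let $A=\acl(A)$ be a subset of $\K$. Then $K/A$ is a regular field extension. Let
$b$ be a finite tuple from $K$, let $X$ be its locus over $A$, and let
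$\theta\in\tp(b/A)$. For every elementary map $\varphi$ from $A$ into a structure
$\K'$, the set $\theta^\varphi(K')\cap X^\varphi(K')$ is Zariski dense in
$X^\varphi_{K'}$.
\end{lemma}

\begin{proof}
An $A$-definable linear subspace of $K^n$ has a basis in $A^n$, namely its reduced
echelon basis. In characteristic $p>0$, apply this to the spaces
$\{z\mid\sum_i z_i^pa_i=0\}$ with $a_i\in A$ to see that $K/A$ is separable. As $A$
is relatively algebraically closed in $K$, the extension is regular.

Now consider the space of polynomials of degree at most $N$ vanishing on
$\theta(K)\cap X(K)$. It has a basis with coefficients in $A$. The members of this
basis vanish at $b$, so they lie in the ideal of $X$. That they span the space is
a first order statement over $A$, which $\varphi$ preserves. Since $N$ is
arbitrary, the last assertion follows.
\end{proof}

The last lemma reduces definable sets in a PAC field to sets of rational points.

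\begin{lemma}\label{PAC-subset}
Let $K$ be a PAC field, $X$ a geometrically integral $K$-variety, and $\theta(x)$ a
formula of the language of rings over $K$. Suppose that $K'\succeq K$ contains a
generic point $b$ of $X$ over $K$ satisfying $\theta$. Then there are a
geometrically integral $K'$-variety $Y$ and a dominant morphism $\pi:Y\to X_{K'}$
with $\pi(Y(K'))\subseteq\theta(K')$.
\end{lemma}

\begin{proof}
Choose a $K^\sep$-embedding $j$ of $K'^{\,\sep}$ into a large extension field, with
image algebraically independent from $K'^{\,\sep}$ over $K^\sep$. The two fields
are regular over $K^\sep$, hence linearly disjoint over it. Let $N$ be their
compositum. Let $\tau\in\Gal(K')$ act on $N$ by $\tau$ on $K'^{\,\sep}$ and by
$j\tau j^{-1}$ on $j(K'^{\,\sep})$. This action is faithful and has open
stabilizers. So, if $F$ is its fixed field, $N/F$ is Galois with group $\Gal(K')$.
The field $F$ is separable algebraic over $K'j(K')$, and $F\cap K'^{\,\sep}=K'$.

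In characteristic $0$, put $F_1=F$. In characteristic $p>0$, let $B_0$ be a
$p$-basis of $K$, complete it to a $p$-basis $B_0\sqcup B_1$ of $K'$, and put
$$F_1=F\bigl((j(t)-t)^{1/p}\mid t\in B_1\bigr).$$
The fields $K'$ and $j(K')$ are separable and algebraically independent over $K$.
So $B_0\cup B_1\cup j(B_1)$ is $p$-independent in their compositum, and hence in
$F$. The same is then true of $B_0\cup B_1\cup\{j(t)-t\mid t\in B_1\}$. As
$F_1^p=F^p(j(t)-t\mid t\in B_1)$, the set $B_0\cup B_1$ stays $p$-independent in
$F_1$. Thus $F_1/K'$ is separable. Since $F_1/F$ is purely inseparable,
$F_1\cap K'^{\,\sep}=K'$. So $F_1/K'$ is regular in every characteristic.

We claim that $\theta(j(b))$ holds in every $K''\succeq K'$ which contains $F_1$.
The field $K''$ is separable over $K'$. It is also separable over $j(K')$, because
in characteristic $p$ the $p$-basis $B_0\cup j(B_1)$ of $j(K')$ differs from
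$B_0\cup B_1$ by $p$-th powers of $K''$. Embed $N$ into $K''^{\,\sep}$ over $F$.
Every element of $\Gal(K'')$ restricts to an element of $\Gal(N/F)$, and so it
commutes with $j$. By Fact \ref{EET}, $j|_{K'}$ is elementary in $K''$. It fixes
$K$, and the claim follows.

Thus the elementary diagram of $K'$ and the positive atomic diagram of the field
$F_1$ together imply $\theta(j(b))$. By compactness, there is a finitely generated
$K'$-subalgebra $R\subseteq F_1$ containing $j(b)$ such that every
$K'$-homomorphism $R\to K'$ sends $j(b)$ into $\theta(K')$. Take $Y=\Spec R$, and
let $\pi$ be given by $j(b)$, which is a generic point of $X$ over $K'$.
\end{proof}

\section{Density of definable sets}\label{section-density}

\begin{definition}
A valuation ring $V$ of $K$ is {\bf invisible} in $\K$ if $V=K$ or $V$ contains no
infinite set definable in $\K$.
\end{definition}

For a non-trivial $V$, this says that no infinite definable subset of $K$ is
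bounded. So every valuation ring containing an invisible one is invisible.

\begin{theorem}\label{density}
Let $V_1,\ldots,V_r$ be pairwise independent non-trivial valuation rings of $K$,
and let $\tilde V_i$ be an extension of $V_i$ to $K^\alg$. Suppose that one of the
following holds:
\begin{enumerate}
\item[(A)] $\K$ is algebraically bounded and each $V_i$ is invisible;
\item[(P)] $\K$ is a PAC field in the language of rings.
\end{enumerate}
Let $X$ be a geometrically integral $K$-variety and $D\subseteq X(K)$ a Zariski
dense definable set. If $U_i\subseteq X(K^\alg)$ is non-empty and
$\tilde V_i$-open for each $i$, then $D\cap U_1\cap\cdots\cap U_r\neq\emptyset$.
\end{theorem}

\begin{proof}
Call $D$ \emph{thick} in $X$ if it is definable and Zariski dense in Case (A), and
if $D=X(K)$ in Case (P). Thickness is preserved by products and by passing to dense
affine open subvarieties. Steps 1 to 4 prove the theorem for thick sets. We use the
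following observation.

\smallskip
\noindent($*$) Let $D$ be thick in $X$ and let $(g_1,g_2):X\to\bA^2$ be smooth. For
all but finitely many $\lambda\in K$ there is an infinite definable
$E_\lambda\subseteq K$, cofinite in Case (P), such that for $a\in E_\lambda$ the
fibre $X_{\lambda,a}$ is geometrically integral and $D\cap X_{\lambda,a}$ is thick
in it.
\smallskip

In Case (P), this is Fact \ref{Bertini}. In Case (A), note in addition that the
fibres of $g_1-\lambda g_2$ on $D$ have dimension at most $\dim X-1$. By Fact
\ref{dimension}, they attain this dimension over an infinite definable set.

\smallskip
\emph{Step 1: $X$ is a curve and $r=1$.} In Case (P), this is Fact \ref{Kollar}. In
Case (A), suppose that $D\cap U_1=\emptyset$. Choose a point of $U_1$, rational
over a finite extension $L/K$, and apply Lemma \ref{pole}. The image of $D$ under
the resulting function is an infinite $\tilde V_1$-bounded subset of $L$. It is
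definable once $L$ is identified with $K^{[L:K]}$ by means of a basis.

Among all bounded definable subsets of $L$, let $E$ have the largest dimension
$\delta$. Then $\delta\geq1$. Put $B=E-E$, so that $\dim B\leq\delta$. For
$\lambda\in K^\times$, the map $(x,y)\mapsto x-\lambda y$ on $E\times E$ has bounded
image. It therefore has a fibre of dimension at least $\delta$. If $(x_0,y_0)$ is a
point of this fibre, then $(x,y)\mapsto y-y_0$ maps the fibre injectively into
$\{z\in B\mid\lambda z\in B\}$. Consequently
$$\dim\{(\lambda,z)\in K^\times\times(B\setminus\{0\})\mid\lambda z\in B\}
\geq\delta+1>\dim B.$$
So $K\cap z^{-1}B$ is infinite for some $z\neq0$. This set is definable, and it is
$V_1$-bounded because the value group of $K$ is cofinal in that of $K^\alg$. This
contradicts invisibility.

\smallskip
\emph{Step 2: $X=\bA^1$, and $D\subseteq K$ is infinite definable in Case (A) or
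cofinite in Case (P).} By Step 1, $K$ is dense in $K^\alg$ for each $\tilde V_i$.
By Fact \ref{valuations}(3), there is $c\in K\cap\bigcap_iU_i$. Since we may first
delete finitely many points from $U_1$, this settles Case (P).

In Case (A), suppose that $D$ misses $\bigcap_iU_i$. Then the infinite definable
set $E=\{(x-c)^{-1}\mid x\in D\}$ satisfies
$$E\subseteq b_1V_1\cup\cdots\cup b_rV_r$$
for some $b_i\in K$. We show by induction on $r\geq0$ that no infinite definable
set has such a covering. This is clear for $r=0$. By Fact \ref{dimension} applied
to subtraction on $E\times E$, the set of $a\in K$ for which $E\cap(E+a)$ is
infinite is itself infinite and definable. By invisibility, it contains some
$a\notin b_rV_r$. If $x$ and $x-a$ lie in $E$, they cannot both lie in $b_rV_r$.
Hence
$$E\cap(E+a)\subseteq\bigcup_{i<r}(b_iV_i+aV_i),$$
contrary to the induction hypothesis.

\smallskip
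\emph{Step 3: $X$ is a curve.} We argue by induction on $r$, and may assume
$r\geq2$. By Step 1, $U_r$ contains a $K$-rational point. Lemma \ref{pole} gives a
dense affine open $X_0\subseteq X$, an \'etale $K$-morphism $f:X_0\to\bA^1$ and an
element $b$ such that $f(x)\in b\tilde V_r$ for all
$x\in X_0(K^\alg)\setminus U_r$. Replace $X$ by $X_0$.

Apply ($*$) to $Y=X\times X$, the set $D\times D$ and the functions $f(x)$, $f(y)$,
choosing $\lambda\in V_r$. For $i<r$, the image of $U_i\times U_i$ under
$f(x)-\lambda f(y)$ contains a non-empty $\tilde V_i$-open set, by Fact
\ref{ACVF}(1). By Step 2, some $a\in E_\lambda$ lies in all these images and
outside $b\tilde V_r$. The curve $Y_{\lambda,a}$ then meets $U_i\times U_i$ for each
$i<r$. The induction hypothesis, applied to this curve, gives
$x,y\in D\cap\bigcap_{i<r}U_i$ with $f(x)-\lambda f(y)=a$. One of $f(x)$ and $f(y)$
lies outside $b\tilde V_r$. So one of $x$ and $y$ lies in $U_r$.

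\smallskip
\emph{Step 4: $X$ is arbitrary.} We argue by induction on $d=\dim X$, and may
assume $d\geq2$. After shrinking $X$, there is an \'etale morphism
$(g_1,\ldots,g_d):X\to\bA^d$. Choose $\lambda$ as in ($*$). By Fact \ref{ACVF}(1)
and Step 2, there is $a\in E_\lambda$ such that $X_{\lambda,a}$ meets each $U_i$.
Apply the induction hypothesis to $X_{\lambda,a}$. This completes Case (A).

\smallskip
\emph{Step 5: arbitrary $D$ in Case (P).} We may assume that each $U_i$ is the
trace on $X$ of a product of balls. The conclusion is then a first order statement
about the structure $(K^\alg,\tilde V_1,\ldots,\tilde V_r,K)$. Pass to an
elementary extension whose distinguished subfield $K'$ contains a generic point of
$X$ over $K$ satisfying a formula $\theta$ defining $D$. The valuations remain
non-trivial and pairwise independent on $K'$. Take $\pi:Y\to X_{K'}$ from Lemma
\ref{PAC-subset}. By Fact \ref{ACVF}(1), the preimages in $Y(K'^{\,\alg})$ of the
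sets defined by the $U_i$ are non-empty. By Step 4 over $K'$, they contain a common
point $y\in Y(K')$. Then $\pi(y)$ satisfies $\theta$ and lies in each of these
sets, as required.
\end{proof}

Taking $X=\bA^1$ and $U_1=K^\alg\setminus\tilde V_1$ in Case (P), we obtain the
following.

\begin{corollary}\label{PAC-invisible}
Every valuation ring of a PAC field is invisible.
\end{corollary}

\begin{convention}\label{convention}
From now on, $\K$ is either algebraically bounded or a PAC field in the language of
rings, and all trees on $K$ consist of invisible valuation rings. These assumptions
pass to elementary extensions of $(\K,\T)$. For invisibility, this follows from
Corollary \ref{PAC-invisible} or from the definability of finiteness in Fact
\ref{dimension}.
\end{convention}

\section{The Embedding Lemma}\label{section-embedding}

We begin with algebraically closed fields. The following lemma is essentially in
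\cite{JohnsonBurden}; we include the short proof.

\begin{lemma}\label{ACF-trees}
Let $\T$ be a tree on an algebraically closed field $\Omega$, and let
$k\subseteq\Omega$ be an algebraically closed subfield. Let $W$ be a
$\T$-valuation on an extension $F$ of $k$, with $W_V\cap k=V\cap k$ for all
$V\in\T$. Let $c$ be a finite tuple from $F$ with locus $Y$ over $k$. Then there is
$c'\in Y(\Omega)$ such that
$$c'_i\in V\iff c_i\in W_V\qquad\text{for all $i$ and all $V\in\T$.}$$
\end{lemma}

\begin{proof}
By compactness, the assertion for all $c$ is equivalent to the existence of a
$k$-embedding of $(F,W)$ into any sufficiently saturated elementary extension of
$(\Omega,\T)$. We use induction on $|\T|$, the case $|\T|=1$ being the
Nullstellensatz.

Suppose that there are at least two top members. For each of them, $V$, the
conditions belonging to $\T_V$ define a $V$-open subset of $Y(\Omega)$. It is
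non-empty by the induction hypothesis for $\T_V\cup\{\Omega\}$. These sets have a
common point by Theorem \ref{density}.

Suppose that there is only one top member $V$. We may assume that $(\Omega,\T)$ is
sufficiently saturated. The branch $\T_V$ induces a smaller tree on the residue
field of $V$. By the induction hypothesis, the residue field of $W_V$ embeds into
that of $V$, over that of $V\cap k$, respecting the induced valuations. Lift this
embedding by Fact \ref{ACVF}(2). The lift respects every member of $\T_V$, since
each is the preimage of its image in the residue field.
\end{proof}

Let $\T$ be a tree on $K$. By Lemma \ref{extension}, choose a $\T$-valuation
$\tilde\T=(\tilde V)_{V\in\T}$ on $K^\alg$ extending $\T$. Let
$$\M=(\Omega,\tilde\T^*,\K^*)\succeq(K^\alg,\tilde\T,\K)$$
be $\kappa$-saturated, with all its reducts strongly $\kappa$-homogeneous, for a
large cardinal $\kappa$. We call $\M$ a {\bf monster} for $(\K,\T)$, and sets of
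size less than $\kappa$ {\bf small}. The rings $V^*=\tilde V^*\cap K^*$ form a tree
$\T^*$, and $(\K^*,\T^*)\succeq(\K,\T)$. By Lemma \ref{extension}, $\tilde\T^*$
also induces a tree on $(K^*)^\alg\subseteq\Omega$.

\begin{definition}
A {\bf $\T$-valued set} is a pair $(A,W)$, where $A=\acl(A)$ is a small subset of a
model of $\mathrm{Th}(\K)$ and $W$ is a $\T$-valuation on $A^\alg$. A
{\bf realization} of $(A,W)$ in $\M$ consists of
\begin{enumerate}
\item a map $\varphi:A\to K^*$, elementary in the language of $\K$;
\item for each top member $V$, a field embedding $\Phi_V:A^\alg\to\Omega$ extending
$\varphi$, such that $\Phi_V^{-1}(\tilde V'^*)=W_{V'}$ for all $V'\in\T_V$.
\end{enumerate}
\end{definition}

The embeddings $\Phi_V$ for different branches need not agree outside $A$. Here and
below, $\acl$ and $\tp$ refer to the language of $\K$.

\begin{lemma}[Embedding Lemma]\label{embedding}
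Let $(B,W)$ be a $\T$-valued set and let $A=\acl(A)\subseteq B$. Every realization
$(\varphi,(\Phi_V))$ of $(A,W|_{A^\alg})$ in $\M$ extends to a realization of
$(B,W)$.
\end{lemma}

\begin{proof}
The requirements on the extension form a small partial type in $\M$. It suffices to
satisfy a finite part of it. Such a part concerns a finite tuple $b$ from $B$, a
formula $\theta\in\tp(b/A)$, and a finite tuple $c$ from $B^\alg$, which we may
assume begins with $b$. Let $X$ be the locus of $b$ over $A$ and $Y$ the locus of
$c$ over $A^\alg$. By Lemma \ref{locus}, $X$ is geometrically integral, and
$D=\theta^\varphi(K^*)\cap X^\varphi(K^*)$ is Zariski dense in $X^\varphi_{K^*}$.

For a top member $V$, consider the points $c'\in Y^{\Phi_V}((K^*)^\alg)$ such that
$$c'_i\in\tilde V'^*\iff c_i\in W_{V'}\qquad\text{for all $i$ and all $V'\in\T_V$.}$$
They form a $\tilde V^*$-open set, which is non-empty by Lemma \ref{ACF-trees}. The
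projection $Y\to X_{A^\alg}$ is dominant. So the image of this set contains a
non-empty $\tilde V^*$-open set $U_V\subseteq X^\varphi((K^*)^\alg)$. By Theorem
\ref{density} for $\K^*$, there is $b'\in D$ lying in every $U_V$. Send $b$ to $b'$
and, for each $V$, send $c$ to a point $c'$ as above lying over $b'$. This
satisfies the given finite part.
\end{proof}

\begin{theorem}[Relative quantifier elimination]\label{QE}
Let $(\K,\T)$ and $(\K',\T')$ be as in Convention \ref{convention}, with
$\K\equiv\K'$, and identify $\T$ with $\T'$ by an order isomorphism. Let $\M$ and
$\M'$ be monsters for them. If $(\varphi,(\Phi_V))$ and $(\varphi',(\Phi'_V))$ are
realizations of the same $\T$-valued set $(A,W)$ in $\M$ and $\M'$, then
$\varphi'\circ\varphi^{-1}$ is a partial elementary map from $(\K^*,\T^*)$ to
$(\K'^*,\T'^*)$.
\end{theorem}

\begin{proof}
The maps of this form preserve atomic formulas. We show that they form a
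back-and-forth system. Identify $A$ with $\varphi(A)$, let $b\in K^*$, and put
$B=\acl(Ab)$. Choose an algebraic closure $B^\alg\supseteq A^\alg$. Since $B/A$ is
regular, each $\Phi_V$ extends to a $B$-embedding $B^\alg\to\Omega$. Pull back the
valuations of the branch $\T_V$ along this embedding. Doing so for each branch, we
obtain a $\T$-valuation on $B^\alg$ which restricts to $W$, together with a
realization in $\M$. By Lemma \ref{embedding}, the realization in $\M'$ extends to
it as well. The other direction is symmetric.
\end{proof}

For independent valuations, the algebraic closures can be left out of the
statement.

\begin{corollary}\label{independent-QE}
Suppose that $\T=\{K,V_1,\ldots,V_n\}$ and $\T'=\{K',V'_1,\ldots,V'_n\}$, where the
$V_i$, and likewise the $V'_i$, are non-trivial and pairwise independent. Let
$A=\acl(A)\subseteq K$, and let $\varphi:A\to K'$ be a partial elementary map from
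$\K$ to $\K'$ with $\varphi^{-1}(V'_i)=V_i\cap A$ for all $i$. Then $\varphi$ is a
partial elementary map from $(\K,\T)$ to $(\K',\T')$.
\end{corollary}

\begin{proof}
Let $W$ be the restriction of $\tilde\T$ to $A^\alg$. The inclusion realizes
$(A,W)$ in $\M$. Each branch has one member, so by Fact \ref{valuations}(2),
$\varphi$ is part of a realization in $\M'$. Apply Theorem \ref{QE}.
\end{proof}

Taking $A=\acl(\emptyset)$, we see that the only new elementary invariants are the
valuations on $\acl(\emptyset)$. For a PAC field with one valuation, this is proved
in Section 8 of \cite{Hong}.

\section{Intermediate structures}\label{section-main}

\subsection{Supports}

\begin{definition}
A tree $\T$ of invisible valuation rings is a {\bf support} of a set
$S\subseteq K^m$ if $S$ is definable in $(\K,\T)$.
\end{definition}

\begin{proposition}\label{intersection}
If $\T$ and $\T'$ are supports of $S$, then so is $\T\cap\T'$.
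\end{proposition}

\begin{proof}
We may assume that $\T\not\subseteq\T'$. Let $V$ be minimal in $\T\setminus\T'$.
The members of $\T$ properly contained in $V$ lie in $\T'$, so $V$ is not the join
of two of them. Thus $\cS=\T\setminus\{V\}$ is a tree containing $\T\cap\T'$. By
induction on $|\T|$, it suffices to show that $\cS$ is a support.

Let $\U$ be the tree generated by $\T\cup\T'$ and let $\M$ be a monster for
$(\K,\U)$. Its reducts serve as monsters for the trees contained in $\U$. Let $S^*$
be the interpretation of $S$ in $\M$. Fix $a\in(K^*)^m$ and put $A=\acl(Ka)$, so
that $K^\alg\subseteq A^\alg\subseteq\Omega$.

Let $Z_\T$ be the set of $\T$-valuations on $A^\alg$ extending $\tilde\T$. By Lemma
\ref{embedding}, for each $W\in Z_\T$ the pair $(A,W)$ has a realization
$(\varphi,(\Phi_{V'}))$ \emph{over $K$}, that is, one whose maps are the identity on
$K$ and on $K^\alg$ respectively. Put
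$$\chi_\T(W)=\begin{cases}1,&\varphi(a)\in S^*,\\0,&\varphi(a)\notin S^*.\end{cases}$$
As $\T$ is a support, Theorem \ref{QE} shows that this does not depend on the
realization. Define $\chi_{\T'}$ on $Z_{\T'}$ and $\chi_\U$ on $Z_\U$ in the same
way. Each branch of $\T$ or $\T'$ lies in a branch of $\U$, so a realization for
$\U$ gives realizations for $\T$ and $\T'$ with the same $\varphi$. Hence
\begin{equation}\label{compare}
\chi_\T(W|_\T)=\chi_\U(W)=\chi_{\T'}(W|_{\T'})\qquad\text{for all }W\in Z_\U.
\end{equation}

First, each value of $\chi_\T$ is decided by finitely many elements of $A^\alg$.
Indeed, being a realization of $(A,W)$ over $K$ is a small partial type in $\M$,
and it decides whether $\varphi(a)\in S^*$. By saturation, a finite part already
decides this. The type depends on $W$ only through the conditions recording whether
$c\in W_{V'}$, for $c\in A^\alg$ and $V'\in\T$. So $\chi_\T(W')=\chi_\T(W)$
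whenever $W'$ agrees with $W$ on a suitable finite set.

Second, suppose that $W,W'\in Z_\T$ agree on $\cS$ and that $W_V\subseteq W'_V$. We
claim that $\chi_\T(W)=\chi_\T(W')$. By Lemma \ref{extension}, $W$ is part of some
$\hat W\in Z_\U$. Let $V'\in\U$ properly contain $V$. The rings $\hat W_{V'}$ and
$W'_V$ both contain $W_V$, so they are comparable. Their restrictions to $K^\alg$
show that $W'_V\subseteq\hat W_{V'}$. Therefore, replacing $W_V$ by $W'_V$ in
$\hat W$ gives another element $\hat W'$ of $Z_\U$. It restricts to $W'$ on $\T$,
and it agrees with $\hat W$ on $\T'$ because $V\notin\T'$. The claim follows from
\eqref{compare}.

Third, we show that
\begin{equation}\label{depends}
\chi_\T(W)\text{ depends only on }W|_\cS.
\end{equation}
Fix $W|_\cS$. If $V$ contains some $V'\in\cS$, then all possible $W_V$ contain
$W_{V'}$. They are then comparable, and the second point applies. Otherwise, let
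$V^+$ be the least member of $\T$ properly containing $V$. Let $k\subseteq E$ be
the residue fields of $\tilde V^+$ and $W_{V^+}$; the field $k$ is algebraically
closed. The possible $W_V$ correspond exactly to the extensions to $E$ of the image
of $\tilde V$ in $k$. By the first two points, Lemma \ref{connected} applies, and
\eqref{depends} follows.

Finally, let $a'$ have the same type as $a$ over $K$ in $(\K^*,\cS^*)$. We show
that $a\in S^*$ if and only if $a'\in S^*$. Since $a$ was arbitrary, compactness
then shows that $\cS$ is a support. Let $\sigma$ be an automorphism of
$(\K^*,\cS^*)$ over $K$ with $\sigma(a)=a'$.

For each top member $V_1$ of $\T$, we extend $\sigma$ to an automorphism
$\sigma_{V_1}$ of $(K^*)^\alg$ which fixes $K^\alg$ pointwise and preserves the
valuations indexed by $\cS\cap\T_{V_1}$. If this set is empty, we only need the
regularity of $K^*/K$. Otherwise it has a largest member $V_0$, and Fact
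\ref{valuations}(2) gives an extension $\sigma_{V_1}$ preserving
$\tilde V_0^*\cap(K^*)^\alg$. This extension is a homeomorphism. By Theorem
\ref{density}, $K^*$ is dense in $(K^*)^\alg$. So, for $V'\in\cS\cap\T_{V_1}$, the
open and closed set $\tilde V'^*\cap(K^*)^\alg$ is the closure of $V'^*$, and it is
preserved too. Moreover, the restriction of $\sigma_{V_1}$ to $K^\alg$ preserves
$\tilde V_0$ and fixes the dense subfield $K$, so it is the identity.

Let $W$ be the restriction of $\tilde\T^*$ to $A^\alg$. Define $W'$ on $A^\alg$ by
pulling back the valuations of each branch $\T_{V_1}$ along $\sigma_{V_1}$. Then
$W,W'\in Z_\T$ and $W|_\cS=W'|_\cS$. The inclusion realizes $(A,W)$ over $K$ and
sends $a$ to $a$. The maps $\sigma$ and $\sigma_{V_1}$ realize $(A,W')$ over $K$
and send $a$ to $a'$. By \eqref{depends}, $a\in S^*$ if and only if $a'\in S^*$.
\end{proof}

\subsection{The classification}

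\begin{theorem}\label{main}
Let $\K$ be algebraically bounded, or a PAC field in the language of rings. Let
$\cV$ be the set of its invisible valuation rings; in the PAC case, this is the set
of all valuation rings of $K$.
\begin{enumerate}
\item Every set $S$ definable in $(\K,\cV)$ has a least support $\cS$. The
structures $(\K,S)$ and $(\K,\cS)$ have the same definable sets.
\item The map $\mathcal{A}\mapsto(\K,\mathcal{A})$ is an order isomorphism from the
subsets of $\cV$ which contain $K$ and are closed under joins onto the structures
between $\K$ and $(\K,\cV)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A definition of $S$ uses finitely many members of $\cV$, and these generate a
tree. So $S$ has a support. By Proposition \ref{intersection}, a support $\cS$ of
least cardinality is contained in every support. It remains to show that each
$V\in\cS$ is definable in $(\K,S)$.

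We apply Fact \ref{Svenonius} to the elementary diagram of $(\K,S,\cS)$. Let
$(\K_1,S_1,\cS_1)$ be an elementary extension. Then $\cS_1$ is a support of $S_1$
over $\K_1$, and so it contains the least support of $S_1$. Suppose that a proper
subtree of $\cS_1$ were a support. The existence of parameters with which a given
formula defines $S_1$ is a first order statement. So the corresponding proper
subtree of $\cS$ would be a support of $S$, which is impossible. Thus $\cS_1$ is
the least support of $S_1$.

Let $\sigma$ be an automorphism of $(\K_1,S_1)$ fixing $K$ pointwise. It permutes
the invisible valuation rings of $\K_1$ and the supports of $S_1$. Hence it
permutes the members of $\cS_1$. These have distinct intersections with $K$, so
$\sigma$ preserves each of them. By Fact \ref{Svenonius}, each $V\in\cS$ is
definable in $(\K,S)$.

(2) Given a structure between $\K$ and $(\K,\cV)$, let $\mathcal{A}$ be the set of
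members of $\cV$ definable in it. Then $\mathcal{A}$ contains $K$ and is closed
under joins. By (1), the structure has the same definable sets as
$(\K,\mathcal{A})$.

Conversely, let $\mathcal{A}\subseteq\cV$ contain $K$ and be closed under joins,
and let $V\in\cV$ be definable in $(\K,\mathcal{A})$. Then the set $V$ is supported
by a tree contained in $\mathcal{A}$, and also by $\{V,K\}$. If
$V\notin\mathcal{A}$, Proposition \ref{intersection} shows that $V$ is definable in
$\K$. This is impossible, as $V$ is infinite, non-trivial and invisible. So the two
constructions are inverse to each other, and both preserve the order.
\end{proof}

\subsection{PAC, real closed and Henselian fields}

\begin{corollary}\label{immediate}
Let $\K$ be as in Theorem \ref{main}, and let $V_1,\ldots,V_n$ be pairwise
independent non-trivial invisible valuation rings. There are exactly $2^n$
structures between $\K$ and $(\K,V_1,\ldots,V_n)$, both ends included, one for each
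subset of $\{V_1,\ldots,V_n\}$. In particular, $(\K,V_1)$ is an immediate expansion
of $\K$.
\end{corollary}

\begin{proof}
Every subset of $\{K,V_1,\ldots,V_n\}$ containing $K$ is closed under joins. Apply
Theorem \ref{main}(2).
\end{proof}

Together with Corollary \ref{PAC-invisible}, this answers the question from which
we started.

\begin{corollary}
Let $K$ be any PAC field and $V$ any non-trivial valuation ring of $K$. Then
$(K,V)$ is an immediate expansion of $K$. Every set definable in $(K,V)$ is either
definable in the field $K$ or defines $V$ over that field.
\end{corollary}

\begin{corollary}
Theorem \ref{main} applies to the following structures $\K$, and in each case
$\cV$ contains the valuation rings listed:
\begin{enumerate}
\item a real closed field, and the valuation rings containing no interval; for
$\mathbb{R}$, all valuation rings;
\item a non-trivially valued Henselian field $(K,O)$ of characteristic $0$, and the
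valuation rings independent of $O$; for a finite extension of $\mathbb{Q}_p$, all
valuation rings other than $O$.
\end{enumerate}
\end{corollary}

\begin{proof}
These structures are algebraically bounded, and each infinite definable subset of
$K$ has non-empty interior for the order topology or the $O$-topology respectively
\cite{vdD}. This proves (1), since a subring of $\mathbb{R}$ containing an interval
is $\mathbb{R}$.

In (2), let $V$ be a valuation ring which is not invisible. Then $V\neq K$, and
$V\supseteq bO$ for some $b\neq0$. So $bVO\subseteq V$, whence $VO\neq K$. If $K$
is a finite extension of $\mathbb{Q}_p$, then $O$ has rank one, so $VO=O$ and
$V\subseteq O$. The residue field of $O$ is finite, so $V=O$.
\end{proof}

\begin{remark}\label{sharp}
Invisibility cannot be omitted from Corollary \ref{immediate}. Let $K$ be a real
closed field properly containing $\mathbb{R}$, and let $O$ be the convex hull of
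$\mathbb{Z}$. Let $V\subseteq O$ be the preimage of a non-trivial valuation ring of
the residue field $\mathbb{R}$. Then $O$ is the convex hull of $V$, so it is
definable in $(K,V)$. It is not definable in $K$, by o-minimality. On the other
hand, $(K,O)$ is weakly o-minimal \cite{Dickmann}, while $V$ is not a finite union
of convex sets. Thus $(K,O)$ lies strictly between $K$ and $(K,V)$.
\end{remark}

\end{document}
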